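# Intersecting brane models and their exact F-theory duals in six dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an elliptic Calabi–Yau threefold dual to any six-dimensional model of unitary and symplectic D7-brane stacks on a smooth K3 orientifold with connected O7-plane, provided the integral tadpole condition holds. The threefold has exactly the open string gauge group, including its massless $U(1)$ factors, its discrete factors and its global form. Under a mild transversality condition it also has the open string matter. We determine the duals of all bulk brane models on $T^4/\mathbb Z_2$ and correct their adjoint spectrum. We also show that brane models without tensor multiplets have at most eleven massless $U(1)$ factors. The bound is attained, and gives a smooth projective elliptic Calabi–Yau threefold over $\mathbb P^2$ of Mordell–Weil rank eleven.

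## 1 Introduction

Six-dimensional string vacua are constrained enough that different constructions can be compared in full detail. The spectra of intersecting D7-branes on K3 orientifolds were computed by Blumenhagen, Braun, Körs and Lüst [2]. Nagaoka [1] studied these models on $T^4/\mathbb Z_2$ and used the anomaly map of [3] to assign a divisor class on $\mathbb F_0$ to each nonabelian factor. This gives the topological data of a possible F-theory dual. It does not construct the threefold, and it leaves out the abelian factors.

The two descriptions should be related by Sen's weak coupling limit [4], which Clingher, Donagi and Wijnholt [5] recast as a stable degeneration. Braun, Collinucci and Valandro [6] used this form to relate massless and massive $U(1)$'s to Kähler and non-Kähler small resolutions. The abelian sectors have since been compared family by family, as in [7]. The obstacle to a general statement is that Sen's rescaling of the Weierstrass coefficients need not preserve extra sections or nodes.

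In this paper we prove the general statement (Theorem 1). We build the stable limit directly from the branes by blowing up curves, and we smooth it while keeping the divisors that carry the gauge algebra. The integral homology of the smoothing then reproduces the Stückelberg mechanism exactly. Smoothing a union of two threefolds, after blow-ups that balance their normal bundles, is an established method [11, 13]. What is new is its use for arbitrary brane stacks and the resulting equality of gauge groups and spectra.

One consequence concerns Mordell–Weil ranks. Until recently the largest known rank of an elliptic Calabi–Yau threefold was ten, in examples of Elkies and of Grassi and Weigand [26]. Burek [27] reached twelve over a blow-up of $\mathbb F_3$, with additional nonabelian factors. We obtain rank eleven over $\mathbb P^2$ with purely abelian gauge group, and prove that this is optimal among our brane models (Theorem 3). We know of no earlier example over $\mathbb P^2$ of rank above ten.

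Section 2 describes the models and states the main theorem. Section 3 constructs the threefold, and Section 4 derives its gauge group and matter. Section 5 contains the applications, and Section 6 concludes.

## 2 Brane models on K3

### 2.1 K3 with an O7-plane

Let $X$ be a projective K3 surface with a holomorphic involution $\sigma$ that reverses the holomorphic two-form. This is the setting of [1, 2] after a hyperkähler rotation. We write $C'=\sigma(C)$.

We assume that the fixed locus $R$, the O7-plane, is a nonempty connected curve. Then $\pi:X\to B=X/\sigma$ is a double cover of a smooth rational surface, with

$$\pi_*\mathcal O_X=\mathcal O_B\oplus K_B,\qquad R\sim-\pi^*K_B .$$

The number of tensor multiplets is $T=9-K_B^2$.

Put $H^-=\{u\in H_2(X,\mathbb Z):u'=-u\}$. We will use the exact sequence

$$0\to H^-\to H_2(X,\mathbb Z)\xrightarrow{\ \pi_*\ }H_2(B,\mathbb Z)\to0. \tag{1}$$

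The kernel is $H^-$ because $\pi^*\pi_*u=u+u'$. For surjectivity, note that an invariant class is the class of a line bundle. Since $R$ is connected, $\sigma$ can be lifted to this bundle so as to act trivially over $R$, and the bundle then descends to $B$. So $\pi^*H^2(B,\mathbb Z)$ is primitive, which is the dual statement.

### 2.2 Branes and tadpoles

A *model* consists of stacks of $N_a$ branes on smooth irreducible curves $C_a\neq R$, with $C_b\neq C_a,C_a'$ for $b\ne a$. A stack is *unitary* if $C_a'\neq C_a$. It is *symplectic* if $C_a'=C_a$, in which case $C_a=\pi^*\Sigma_a$ for a smooth curve $\Sigma_a\subset B$.

We impose the *integral tadpole condition*

$$\sum_aN_aC_a\sim4R+L-L'\quad\text{for some }L\in\operatorname{Pic}X. \tag{2}$$

Adding its image gives the usual condition $\sum N_a(C_a+C_a')\sim8R$. The extra content of (2) is a condition modulo two.

Condition (2) is necessary for a Sen limit, and expresses the known constraint [10] that the brane equation has the form $D=b_4^2-b_2b_6$, where $b_2=0$ is the branch curve. To see this, trivialize $-K_B$ by a rational section with divisor $\kappa$. The quaternion algebra $(b_2,D)$ has no residues:

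- $D$ is a square on the branch curve;
- $b_2$ is a square on the image of each unitary brane;
- both have even order along every other curve.

As $B$ is rational, the algebra splits, so $D=hh'$ for a rational function $h$ on $X$. The divisor $\sum N_aC_a-4\pi^*\kappa-\operatorname{div}h$ is then odd under $\sigma$, hence of the form $L-L'$.

### 2.3 Gauge group and matter spectrum

List the branes with repetition, stack by stack, as $C_1,\dots,C_n$. Let $\epsilon_i$ be the charge of a string end on the $i$-th brane. Open string charges lie in

$$D_n=\Big\{\sum x_i\epsilon_i:\ x_i\in\mathbb Z,\ \sum x_i\text{ even}\Big\}.$$

The roots are $\epsilon_i-\epsilon_j$ within a stack, together with $\pm(\epsilon_i+\epsilon_j)$ and $\pm2\epsilon_i$ within a symplectic stack.

The Ramond–Ramond axion on a cycle $u\in H^-$ shifts under gauge transformations [8, 9], with charge

$$\mathrm{St}(u)=\sum_i(u\cdot C_i)\,\epsilon_i .$$

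By (2) the coefficients sum to $2u\cdot L$, so $\mathrm{St}(u)\in D_n$. The charge lattice of the unbroken gauge group is therefore

$$\Gamma=D_n/\mathrm{St}(H^-). \tag{3}$$

Together with the roots, $\Gamma$ determines the gauge group. Its component group is dual to $\operatorname{Tors}\Gamma$. The number $\varrho$ of massless $U(1)$'s is the number of independent linear relations among the classes $C_a-C_a'$ of the unitary stacks.

The open string matter is given in Table 1 (compare [2]).

| Stacks | Algebra | Hypermultiplets |
|---|---|---|
| unitary | $\mathfrak{su}(N_a)$ | $g(C_a)$ adjoints; $\frac12(C_a\cdot C_a'+C_a\cdot R)$ antisymmetric; $\frac12(C_a\cdot C_a'-C_a\cdot R)$ symmetric |
| symplectic | $\mathfrak{sp}(N_a)$ | $g(\Sigma_a)$ adjoints; $g(C_a)-g(\Sigma_a)$ traceless antisymmetric |
| two unitary | | $C_a\cdot C_b$ of $(N_a,\bar N_b)$; $C_a\cdot C_b'$ of $(N_a,N_b)$ |
| unitary and symplectic | | $C_a\cdot C_b$ of $(N_a,2N_b)$ |
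| two symplectic | | $\frac12C_a\cdot C_b$ of $(2N_a,2N_b)$ |

*Table 1. The abelian and discrete charges are the images of the weights in $\Gamma$.*

For the statement about matter we need one condition. It allows branes to be tangent or concurrent.

**(G)** Wherever two distinct curves among the $C_a,C_a'$ meet on $R$, neither is tangent to the kernel of $d\pi$.

**Theorem 1.** *For every model satisfying (2) there is a family of threefolds $Z_t$ over a disc, and a deformation $B_t$ of $B=B_0$, with the following properties for small $t\neq0$.*

*(a) $Z_t$ is smooth and compact, with trivial canonical bundle and $h^1(\mathcal O)=h^2(\mathcal O)=0$. It has a flat elliptic fibration $p:Z_t\to B_t$ with a section $S_t$, and it is a crepant resolution of a projective Weierstrass model $W_t$. The limit $t\to0$ is a Sen limit with the given O7-plane and D7-branes.*

*(b) The nonabelian gauge algebra is that of Table 1.*

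*(c) There is an isomorphism, preserving the roots,*

$$\{\gamma\in H_2(Z_t,\mathbb Z):\ p_*\gamma=0,\ \gamma\cdot S_t=0\}\cong\Gamma .$$

*In particular $\operatorname{Tors}H_2(Z_t,\mathbb Z)\cong\operatorname{Tors}\Gamma$, and the Mordell–Weil group is*

$$\mathrm{MW}(Z_t)\cong\Big\{y\in D_n^*:\ \sum y_i(C_i-C_i')=0\Big\}\Big/\langle\text{coroots}\rangle . \tag{4}$$

*(d) The Hodge numbers are*

$$h^{1,1}=11-K_B^2+\operatorname{rk}\Gamma,\qquad h^{2,1}=h^{1,1}+2K_B^2+\tfrac12\sum_iC_i^2 .$$

*(e) If (G) holds, the matter is that of Table 1.*

We read the physics from the geometry by the standard rules. Charges are classes of fibral curves, with torsion giving discrete gauge symmetry [19]. Nonlocalized matter is counted by genera [18], and localized matter by the Katz–Vafa rule [17].

The resolution $Z_t$ need not be Kähler. It cannot be when a localized state is charged only under massive $U(1)$'s [6].

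### 2.4 Anomalies

As a check, take a model in which every stack is a single unitary brane. Using the tadpole condition and $R^2=2K_B^2$, Table 1 gives $28K_B^2-\frac12\sum C_i^2$ localized hypermultiplets. Adding $h^{2,1}+1$ further hypermultiplets and subtracting $\operatorname{rk}\Gamma$ vectors gives

$$H-V=12+29K_B^2=273-29T,$$

as required.

## 3 Constructing the F-theory model

### 3.1 The weak coupling limit

For a line bundle $M$ on $X$, let $P_M=\mathbb P(\pi_*M)$ be the bundle of rank one quotients over $B$. All projections to $B$ are denoted by $p$.

The surjection $\pi^*\pi_*M\to M$ embeds $X$ in $P_M$ as a bisection, with $\mathcal O(1)|_X=M$. The class $K_{P_M}+X$ is pulled back from $B$ and is trivial on $X$, so it is zero. Since $\pi^*\det\pi_*M=M+M'-R$, the normal bundle is

$$N_{X/P_M}=2M-\pi^*(K_B+\det\pi_*M)=2R+M-M'.$$

We now define two threefolds.

- Let $Y_1=P_{\mathcal O}$. It has a section $S$ that is disjoint from $X$ and has normal bundle $K_B$.
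- Let $Y_2$ be obtained from $P_L$ by blowing up $C_1,\dots,C_n$ in order, each taken inside the current strict transform of $X$.

Both are smooth and projective, and both contain $X$ as an anticanonical divisor. By (2),

$$N_{X/Y_1}=2R,\qquad N_{X/Y_2}=2R+L-L'-\sum C_i=-2R .$$

Hence $Z_0=Y_1\cup_XY_2$ is a proper normal crossing variety with trivial dualizing sheaf. It is d-semistable, meaning that the two normal bundles are inverse to each other.

The map $p:Z_0\to B$ has one-dimensional fibers, so it is flat. We have $Rp_*\mathcal O_{Y_i}=\mathcal O_B$, and the sequence $0\to\mathcal O_{Z_0}\to\mathcal O_{Y_1}\oplus\mathcal O_{Y_2}\to\mathcal O_X\to0$ gives

$$p_*\mathcal O_{Z_0}=\mathcal O_B,\qquad R^1p_*\mathcal O_{Z_0}=K_B,\qquad H^1(\mathcal O_{Z_0})=H^2(\mathcal O_{Z_0})=0. \tag{5}$$

### 3.2 Fibral curves and root divisors

Let $\hat E_i\subset Y_2$ be the total transform of the $i$-th exceptional divisor, so that $\hat E_i|_X=C_i$. Let $e_i$ be the class of its general fiber, and let $f$ be the class of a general fiber of $Y_2\to B$. Then

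$$\hat E_i\cdot e_j=-\delta_{ij},\qquad X\cdot e_i=1,\qquad X\cdot f=2 .$$

The kernel of $p_*$ on $H_2(Y_2,\mathbb Z)$ has basis $f,e_1,\dots,e_n$. Its sublattice orthogonal to $X$ is $D_n$, with $\epsilon_i=e_i-f/2$.

A fiber component has class $e_i-\sum_{j>i}\mu_je_j$ or $f-\sum\mu_je_j$, with $\mu_j\geq0$. If it misses $X$, its class is therefore

$$\epsilon_i-\epsilon_j\ \ (i<j)\qquad\text{or}\qquad-\epsilon_i-\epsilon_j\ \ (i\le j). \tag{6}$$

There are two kinds of *root divisors*.

1. For consecutive branes $i,i+1$ of one stack, $E=\hat E_i-\hat E_{i+1}$ is a $\mathbb P^1$-bundle over $C_a$. Its fiber class is $\epsilon_i-\epsilon_{i+1}$.
2. For the first brane $i$ of a symplectic stack, $E=p^*\Sigma_a-\hat E_i$ has fiber class $-2\epsilon_i$. It is isomorphic to the preimage of $\Sigma_a$ just before the $i$-th blow-up, because the center is a Cartier divisor in that preimage.

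The root divisors are disjoint from $X$. Their fiber classes are the simple roots of the algebra in Table 1, and the divisors $-E$ pair with $D_n$ as the simple coroots.

The normal bundle of $E$ is $\omega_E$. So $h^1(N_E)=h^1(\mathcal O_E)$, which equals $g(C_a)$ in the first case and $g(\Sigma_a)$ in the second.

### 3.3 Smoothing

A general smoothing of $Z_0$ would destroy the root divisors of positive genus, which corresponds to adjoint Higgsing. We need a smoothing that keeps them.

**Proposition.** *There is a proper flat family $\mathcal Z\to\Delta$ over a disc, with smooth total space and central fiber $Z_0$, in which every root divisor $E$ extends to a flat family $E_t$.*

*Proof.* We use the following theorem of Felten and Petracci [12, Corollary 1.2], which extends [11]. If a proper d-semistable normal crossing scheme has trivial dualizing sheaf, then its log smooth deformations over Artinian $\mathbb C[[t]]$-algebras are unobstructed. Along the double locus these deformations have the form $uv=t$.

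Suppose the root divisors have been lifted to order $k$, and extend the log deformation to order $k+1$. The obstruction to lifting the divisors lies in $\bigoplus_EH^1(N_E)$. Changing the extension by $\theta\in H^1(T_{\log})$ changes the obstruction by the image of $\theta$ under the natural map

$$\rho:H^1(Z_0,T_{\log})\to\bigoplus_EH^1(N_E).$$

It is therefore enough to show that $\rho$ is onto.

Move each center $C_i$ inside $X$ to first order, by $\nu_i\in H^0(N_{C_i/X})=H^0(K_{C_i})$. This gives a locally trivial deformation of $Z_0$. Its class comes from $H^1(T_{\log})$, because $T_{Z_0}/T_{\log}\cong\mathcal O_X$ and $H^1(\mathcal O_X)=0$ [14]. We bound the space of $\nu=(\nu_i)$ for which all root divisors lift. Line bundles on $Y_2$ lift uniquely, since $H^1(\mathcal O_{Y_2})=0$.

Suppose $\hat E_i-\hat E_{i+1}$ lifts. Adding the deformed $\hat E_{i+1}$ gives an effective divisor in the class of the deformed $\hat E_i$. Since $h^0(\hat E_i)=1$, the two are equal. Restricting to $X$ gives $\nu_i=\nu_{i+1}$.

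Suppose $p^*\Sigma_a-\hat E_i$ lifts. Adding the deformed $\hat E_i$ gives a divisor in the class $p^*\Sigma_a$, which must be pulled back from $B$. Restricting to $X$ shows that $\nu_i$ lies in the first summand of

$$H^0(K_{C_a})=H^0(N_{\Sigma_a/B})\oplus H^0(K_{\Sigma_a}).$$

Write $g=g(C_a)$. Put $h=g(\Sigma_a)$ for a symplectic stack and $h=0$ for a unitary one. Each stack contributes $N_ag$ dimensions to the space of $\nu$, at most $g-h$ to the kernel, and $(N_a-1)g+h$ to the target. So $\rho$ is onto.

We obtain a formal deformation of $Z_0$ together with its root divisors. This is a formal arc in the relative Douady space of the Kuranishi family of $Z_0$. By Artin approximation [15] there is a convergent arc that agrees with it modulo $t^2$. The resulting family has local equation $uv=t\cdot(\text{unit})$ along $X$, so its total space is smooth. ∎

By (5), the nearby fibers $Z_t$ have trivial canonical bundle and $h^1(\mathcal O)=h^2(\mathcal O)=0$.

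### 3.4 The elliptic fibration

Since $H^1(B,K_B)=0$, the section $S$ extends to a smooth family $\mathcal B\subset\mathcal Z$ over $\Delta$. Call its fibers $S_t$, or $B_t$ when they are viewed as bases. We extend $p$ to a retraction $\mathcal Z\to\mathcal B$ by an argument of Ran [16].

Let $Z^{(k)}$ be the $k$-th order thickening of $Z_0$, and put $\mathcal O_k=p_*\mathcal O_{Z^{(k)}}$. The obstruction to the surjectivity of $\mathcal O_k\to\mathcal O_{k-1}$ is the connecting map $\mathcal O_{k-1}\to R^1p_*\mathcal O_{Z_0}=K_B$. This map is a derivation that kills multiples of $t$. By induction it is a section of $T_B\otimes K_B\cong\Omega^1_B$, so it vanishes. Thus the $\mathcal O_k$ are flat deformations of $\mathcal O_B$, and restriction identifies them with the thickenings of $S$ in $\mathcal B$. So $p$ extends to all orders.

Choose a very ample $A$ on $B$ with $H^1(A)=0$. By (5), $p^*A$ extends uniquely to $\mathcal Z$. Its sections extend to all orders, and hence to $\mathcal Z$ by Grauert's comparison theorem. They embed $\mathcal B$ in $\mathbb P^N\times\Delta$. They also map $\mathcal Z$ into that image, since this holds to all orders. This defines $p:\mathcal Z\to\mathcal B$, which is flat because its fibers are curves.

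Every fiber $F$ has $\omega_F\cong\mathcal O_F$ and $h^0(\mathcal O_F)=1$, and it meets the section at a smooth point. So $h^0(F,mS)=m$ and $h^1(F,mS)=0$ for $m\ge1$. The usual construction then gives a Weierstrass model $W_t$ and a morphism $Z_t\to W_t$ that contracts exactly the fiber components missing $S_t$. Both canonical bundles are trivial, so the morphism is crepant.

It remains to identify the limit. Write $X\subset Y_1\setminus S$ as $\xi^2=b_2$. The Weierstrass coordinates at $t=0$ are $x=\xi^2-b_2$ and $y=\xi x$, so $W_0$ is $y^2=x^3+b_2x^2$.

Away from the branch curve, each fiber of $Z_0$ is a cycle of rational curves. Two of its nodes lie on $X$ and have smoothing parameter $t$. Each other node comes from a branch of some $C_i$, and at $t=0$ its smoothing parameter is the equation of the image of that branch.

The discriminant is the product of these parameters, up to a unit. Its leading term is therefore $t^2$ times a section that vanishes on $\sum N_a\pi_*C_a$ and, by comparing classes, twice on the branch curve. This is Sen's limit, and (a) is proved.

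## 4 Gauge group and matter from the geometry

### 4.1 The nonabelian algebra

For $b\in B$, let $\mathcal N_b$ be the union of the components of the fiber of $Y_2$ over $b$ that miss $X$.

Let $\gamma$ be a component of a fiber of $Z_t$ near $b$ that misses $S_t$. It has zero intersection with the divisors $\mathcal B$ and $Y_1$ of $\mathcal Z$. Any limit of such curves as $t\to0$ is an effective cycle with the same property. The first condition excludes the fiber of $Y_1$, and the second then excludes the components that meet $X$. Hence:

$$\gamma\text{ lies near }\mathcal N_b\text{, and its class is a nonzero effective sum of components of }\mathcal N_b. \tag{7}$$

Call $b$ *special* if it is the image of a point where two distinct curves among the $C_a,C_a'$ meet. There are finitely many special points.

At any other point, $\mathcal N_b$ is empty or consists of fibers of the root divisors of one stack. The class of $\gamma$ is then a nonnegative combination of simple roots. Since the Cartan matrix is of finite type, $\gamma\cdot E<0$ for some root divisor $E$, and so $\gamma\subset E_t$.

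By compactness, for small $t$ this holds outside small disjoint balls around the special points. No compact curve of $B_t$ lies inside these balls. So the $E_t$ are the only vertical prime divisors that miss the section.

They intersect each other as they do at $t=0$, and their base curves have the same genera. Over a general point of their images the fibers of $Z_t$ are nodal. We obtain split $I_{N_a}$ fibers for a unitary stack and nonsplit $I_{2N_a}$ fibers for a symplectic one. This proves (b). The genera give the entries of Table 1 that involve $g$ [18].

### 4.2 The charge lattice

The total space $\mathcal Z$ retracts onto $Z_0$. The induced map $Z_t\to Z_0$ collapses a circle bundle over $X$ and is a homeomorphism elsewhere. The Thom isomorphism gives $H_k(\mathcal Z,Z_t)=H_{k-2}(X)$. Since $H_1(X)=0$ and $H_1(Z_0)=0$, there is an exact sequence with integer coefficients

$$0\to H_2(Z_t)\to H_2(Z_0)\to\mathbb Z\to H_1(Z_t)\to0 .$$

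Intersection with $Y_1$ vanishes on $H_2(Z_t)$ and takes the value $1$ on $e_1$. So it is the map to $\mathbb Z$, up to sign, and $H_1(Z_t)=0$. By Mayer–Vietoris,

$$H_2(Z_0)=\big(H_2(Y_1)\oplus H_2(Y_2)\big)/H_2(X).$$

Take $\gamma=\gamma_1+\gamma_2$ with $p_*\gamma=0$ and $\gamma\cdot S=\gamma\cdot Y_1=0$. By (1) we can shift by a class of $X$ so that $p_*\gamma_1=0$. Then $\gamma_1$ is a multiple of the fiber of $Y_1$, and $\gamma\cdot S=0$ forces $\gamma_1=0$. So $\gamma=\gamma_2$ lies in $D_n$. Conversely, every element of $D_n$ satisfies the three conditions.

The remaining freedom is to add a class $u\in H_2(X)$ that vanishes in $H_2(Y_1)$. Since $S\cap X=\emptyset$, this means $\pi_*u=0$, that is, $u\in H^-$. In $Y_2$ we have $u\cdot\hat E_i=u\cdot C_i$, so the image of $u$ in $D_n$ is $-\mathrm{St}(u)$. This gives the isomorphism in (c).

Because of the section,

$$H_2(Z_t)\cong H_2(B)\oplus\mathbb Z\oplus\Gamma,\qquad \operatorname{Pic}Z_t=\operatorname{Hom}(H_2(Z_t),\mathbb Z).$$

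The Mordell–Weil group is the quotient of $\operatorname{Pic}Z_t$ by the section and the vertical divisors [20]. By Section 4.1 it equals $\operatorname{Hom}(\Gamma,\mathbb Z)$ modulo the coroots. An element $y\in D_n^*$ kills $\mathrm{St}(H^-)$ exactly when $\sum y_iC_i$ has no odd part. This proves (4).

The threefold $Z_t$ is bimeromorphic to a projective variety, so it has a Hodge decomposition and $h^{1,1}=b_2$. Finally,

$$\chi(Z_t)=\chi(Y_1)+\chi(Y_2)-2\chi(X)=-4K_B^2-\sum_iC_i^2 .$$

This proves (d).

### 4.3 Localized matter

Assume (G) and let $b$ be special. Choose a local coordinate $z$ on $B$ that restricts to a coordinate on every brane branch above $b$, and whose level curves are transverse to the branch curve. Extend $z$ to $\mathcal B$.

The level surfaces of $z$ in $Y_2$ are smooth. Each is a ruled surface blown up at points $P_j(z)$ of a smooth curve $X_z\subset X$. There is one point, with exceptional class $e_j$, for each branch $j$ of each $C_i$ above $b$.

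Thus $\mathcal N_b$ is an ADE configuration of $(-2)$-curves in the surface $z=0$. Up to sign, its roots are:

- $e_j-e_k$, for branches $j\ne k$ through the same point of $X$;
- $f-e_j-e_k$, for branches $j\neq k$ through points exchanged by $\sigma$, which on $R$ is the same point.

A neighborhood of $\mathcal N_b$ in $\mathcal Z$ is a family of surfaces over $(z,t)$, and by (7) it contains all the contracted curves near $b$. Let $\Omega_t$ be the holomorphic three-form. By the theory of simultaneous resolution, one of the roots $\pm\alpha$ is represented by a compact curve exactly where the period

$$\phi_\alpha(z,t)=\int_\alpha\Omega_t/dz$$

vanishes. The Katz–Vafa rule assigns one hypermultiplet of charge $\pm\alpha$ to each isolated zero in $z$, counted with multiplicity [17].

At $t=0$ the form $\Omega_0/dz$ has a logarithmic pole on $X_z$. Its residue is a nowhere vanishing one-form that is odd under $\sigma$. Write it as $d\eta$ with $\eta\circ\sigma=-\eta$.

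As in [21], $e_j-e_k$ is represented in the complement of $X$ by a tube over a path from $P_j$ to $P_k$, capped by the two exceptional curves. The class $f-e_j$ is the fiber through $P_j$, which meets $X$ again at $\sigma P_j$. The residue theorem therefore gives, up to a factor $\pm2\pi i$,

$$\phi_{e_j-e_k}(z,0)=\eta(P_j)-\eta(P_k),\qquad \phi_{f-e_j-e_k}(z,0)=\eta(P_j)+\eta(P_k).$$

Since $(z,\eta)$ are coordinates on $X$, the orders of vanishing are the local intersection numbers of branch $j$ with branch $k$ and with its image.

The periods that vanish identically at $t=0$ belong to integer combinations of fibers of root divisors, so they vanish for all $t$. For the others, the number of zeros is independent of small $t$ by Rouché's theorem.

Summing over the special points gives the last three rows of Table 1. Within one unitary stack there are two cases.

- A point of $C_a\cap C_a'$ on $R$, of multiplicity $\mu$, gives the weights $\epsilon_i+\epsilon_j$ with $i<j$. These form $\mu$ antisymmetric tensors. Here $\mu$ is also the local intersection number with $R=\{\eta=0\}$.
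- A pair of points of $C_a\cap C_a'$ off $R$, each of multiplicity $\mu$, gives $\epsilon_i+\epsilon_j$ for all ordered pairs $(i,j)$. These form $\mu$ symmetric and $\mu$ antisymmetric tensors.

This gives the first row, and completes the proof of Theorem 1. ∎

## 5 Examples and classification of models

### 5.1 Bulk branes on $T^4/\mathbb Z_2$

The bulk branes of [1] are those that avoid the orbifold points. They are either parallel to the O7-planes (type (ii), symplectic) or diagonal (type (iv), unitary).

In the notation of [1], put $F_1=\pi_{68}$ and $F_2=-\pi_{79}$. We orient $X$ so that $F_1\cdot F_2=2$, and then $R=2F_1+2F_2$. Supersymmetry makes the odd parts of all brane classes proportional. So

$$C_a=q_aF_1+r_aF_2+m_aw,\qquad w^2=-4k,\qquad q_ar_a=km_a^2,$$

where $w$ is a primitive odd class. We assume that there is at least one diagonal stack. The lattice $\langle F_1,F_2,w\rangle$ is primitive, because the $\pi_{ij}$ span a primitive sublattice of the K3 lattice [22].

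Resolve the orbifold and make a very general small deformation in which these three classes stay algebraic. They then span $\operatorname{Pic}X$, which contains no class of square $-2$.

The bulk branes and the curves $F_1,F_2$ are fibers of elliptic pencils. They have $H^1(\mathcal O(C))=0$, so they deform with $X$. The pencils $|F_1|$ and $|F_2|$ make $X$ a double cover of $\mathbb F_0$ branched along a smooth curve of bidegree $(4,4)$. This is the orientifold with its blow-up modes turned on.

Condition (G) holds for flat branes at generic positions, and it is an open condition. Also, $L-L'$ ranges over $2\mathbb Zw$, and $u\cdot w$ ranges over $\mathbb Z$ for $u\in H^-$. Theorem 1 gives the following.

**Corollary 2.** *After the blow-up, a supersymmetric bulk brane model that cancels the tadpoles arises as a Sen limit if and only if $\sum N_am_a$ is even. In that case it has a dual over $\mathbb F_0$ with*

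$$\Gamma=D_n/\mathbb Z(m_1,\dots,m_n),\qquad(h^{1,1},h^{2,1})=(n+2,\,n+18).$$

*The number of massless $U(1)$'s is one less than the number of diagonal stacks. A diagonal stack carries one adjoint, $4qr+2(q+r)$ antisymmetric and $4qr-2(q+r)$ symmetric tensors.*

For example, $8\times[1,1]$ has gauge group $SU(8)/\mathbb Z_2$ and Hodge numbers $(10,26)$. The model $2\times[1,4]+6\times[1,0]$ with $m=2$ has a discrete factor $\mathbb Z_2$. The models $1\times[8,8]$ and $3\times[1,2]+2\times[2,1]+1\times[1,0]$ listed in [1] fail the parity condition.

The corollary agrees with the spectrum of [2]. It differs from that of [1], where a diagonal stack is given $2qr-1$ adjoints. The latter spectrum belongs to a different brane. On the surface with $k=1$, a smooth curve of class $qF_1+rF_2+w$ has genus $2qr-1$. Table 1 assigns it $2(q+1)(r+1)$ antisymmetric and $2(q-1)(r-1)$ symmetric tensors, exactly as in [1].

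For $qr>1$ this curve is not a flat torus. For $4\times[2,2]$, the flat and the curved stack give different threefolds, with Hodge numbers $(6,22)$ and $(6,46)$.

### 5.2 Models without tensor multiplets

Now let $B=\mathbb P^2$, and let $H$ be the pullback of a line, so that $H^2=2$ and $R=3H$.

**Theorem 3.** *A model with $T=0$ has at most eleven massless $U(1)$ factors. The bound is attained by a model whose dual is a smooth projective Calabi–Yau threefold, flat over $\mathbb P^2$, with no nonabelian gauge factor and with*

$$\mathrm{MW}\cong\mathbb Z^{11},\qquad(h^{1,1},h^{2,1})=(13,7).$$

*Proof of the bound.* The tadpole condition reads $\sum N_a(H\cdot C_a)=24$. Suppose that $\ell$ stacks have degree one. There are then at most $(24-\ell)/2$ other stacks.

For the stacks of degree one, the vectors $w_a=C_a-H/2$ satisfy $w_a^2=-\frac52$ and $w_a\cdot w_b=\pm\frac12$. Their Gram matrix $G$ obeys $(\operatorname{tr}G)^2\le\operatorname{rk}G\cdot\operatorname{tr}G^2$, so its rank is at least $25\ell/(24+\ell)$. Hence

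$$\varrho\le\ell-\frac{25\ell}{24+\ell}+\frac{24-\ell}2=12-\frac{\ell(26-\ell)}{2(24+\ell)} .$$

This is less than twelve for $1\le\ell\le24$.

If $\ell=0$, then $\varrho=12$ would require twelve unitary stacks in the class $H$. This is impossible, because every curve in $|H|$ is invariant. ∎

For the examples we use two standard facts.

- Let $N$ be an even lattice of signature $(1,d-1)$, with $d\le20$, whose discriminant group is a 2-group with $\lambda$ generators. Then $N$ is the Picard lattice of a K3 surface if $\lambda<22-d$, or if $\lambda=22-d$ and $\langle2\rangle$ is an orthogonal summand of $N$. This follows from [22, Theorem 1.12.2] and the surjectivity of the period map.
- Suppose $H\in N$ has $H^2=2$, and no class $E$ has $(E^2,E\cdot H)=(-2,0)$ or $(0,1)$. Then $H$ can be taken ample, and it defines a double plane with smooth branch curve [23].

### 5.3 Example: eleven $U(1)$ factors

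Branes of degree one lie over tritangent lines of the branch curve, whose lattices were studied in [25]. We adapt Tremain's Fano plane system of equiangular lines [24].

Delete one point $\infty$ from the Fano plane. Take an orthogonal basis of $\mathbb R^{13}$ consisting of a vector $a_P$ of norm $1$ for each of the six remaining points, and a vector $c_l$ of norm $\frac12$ for each of the seven lines. For each point $P$, lying on the lines $l_1,l_2,l_3$, form the four vectors

$$w=a_P+s_1c_{l_1}+s_2c_{l_2}+s_3c_{l_3},\qquad s_i=\pm1,\quad s_1s_2s_3=1 .$$

These 24 vectors $w_i$ have norm $\frac52$ and mutual products $\pm\frac12$. Reverse the sign of the metric, add an orthogonal vector $H$ with $H^2=2$, and let $N$ be generated by $H$ and the $C_i=H/2+w_i$. Then $N$ is even of signature $(1,13)$, and $C_i^2=-2$.

**The lattice embeds.** The differences of vectors belonging to the same point generate

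$$M=\Big\{2\sum k_lc_l:\ k_l\in\mathbb Z,\ \sum k_l\text{ even}\Big\},$$

which has determinant $2^9$. A basis of $N$ consists of $H$, a basis of $M$, and one $C_i$ for each point. So $|\det N|=2^{10}$.

Modulo two, $\mathbb ZH\oplus M$ is totally isotropic. Its pairings with the six chosen $C_i$ are spanned by the all-ones vector and the sums of two lines. These span the punctured Hamming code, of dimension four. The Gram matrix of $N$ thus has rank at least eight modulo two, and $\lambda\le6<8$. So $N=\operatorname{Pic}X$ for some K3 surface $X$.

**The surface is a double plane.** The component orthogonal to $H$ of a class in $N$ is $\sum n_Pa_P+\sum m_lc_l$, with $m_l\equiv\sum_{P\in l}n_P$ modulo two. The degree of the class has the parity of $\sum n_P$.

In odd degree this component has norm at least $1$, which excludes $(E^2,E\cdot H)=(0,1)$. In degree zero there are three cases.

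- If $n=0$, a nonzero vector lies in $M$ and has norm at least $4$.
- If $\sum n_P^2=2$, four of the $m_l$ are odd, and the norm is at least $4$.
- Otherwise $\sum n_P^2\geq4$.

So there is no class of type $(-2,0)$, and $X$ is a double plane. The $C_i$ have degree one and square $-2$, so they are smooth rational curves. We put one brane on each.

**The tadpole condition holds.** We have $\sum C_i-12H=4\sum a_P$. The three lines through $\infty$ divide the six points into pairs. If $P,Q$ lie on such a line $l$, then $2a_P+2c_l$ and $2a_Q-2c_l$ are each a sum of two of the $w_i$. So $L=2\sum a_P$ lies in $N$, and $L-L'=4\sum a_P$. This is (2).

The 24 vectors span a space of dimension 13. Theorem 1 gives $\mathrm{MW}\cong\mathbb Z^{11}$ and Hodge numbers $(13,7)$. Condition (G) holds because each $C_i$ maps isomorphically to a line. There is one charged hypermultiplet for each pair of branes, and $276+8-11=273$.

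**The threefold is projective.** In the positive metric, $\sum_iw_iw_i^{\mathsf T}$ is diagonal, with eigenvalues $4$ and $6$. Any two of its terms sum to an operator of norm at most $3$. So any 22 of the vectors still span $\mathbb R^{13}$.

It follows that no linear form in only one or two of the $y_i$ vanishes on all relations $\sum y_iw_i=0$. There is thus an integral relation whose coefficients have distinct nonzero absolute values.

Replacing $C_i$ by $C_i'$ changes only $L$. After such replacements and a reordering, we may assume $0>y_1>\dots>y_{24}$. Then $y\in\operatorname{Hom}(\Gamma,\mathbb Z)$ is positive on every class in (6). By (7), the corresponding line bundle is positive on every curve contracted by $Z_t\to W_t$. It is therefore relatively ample, and $Z_t$ is projective. This completes the proof of Theorem 3. ∎

### 5.4 Example: gauge group $\mathbb Z_2^6$

Take the twelve points of $\mathbb F_2^4$ outside a two-dimensional subspace. Let $\mathcal C\subset\mathbb F_2^{12}$ be the code of even subsets with sum zero. It has dimension seven and minimum weight four, and it contains the all-ones word. Its dual $\mathcal C^\perp$ consists of the affine functions.

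Put

$$\Lambda=\{z\in\mathbb Z^{12}:z\bmod2\in\mathcal C\},\qquad N=\mathbb ZH\oplus\Lambda(-1).$$

The dot product on $\mathcal C^\perp$ equals the sum over the four deleted points, so it has rank two. On $\mathcal C$ it therefore has rank $7-5+2=4$, and $\lambda=9=22-13$. Since $\Lambda$ is even of minimum norm four and all degrees are even, $N$ is the Picard lattice of a double plane.

Let $w_i$ be twice the $i$-th unit vector. The classes $C_i=H+w_i$ have degree two and square $-2$, so they are smooth rational curves. They satisfy (2) with $L=(1,\dots,1)$.

Every functional on $\Lambda$ comes from $H^-$, so $\mathrm{St}(H^-)=\{x:x\bmod2\in\mathcal C^\perp\}$. Hence

$$\Gamma\cong\{\text{even words}\}/\mathcal C^\perp\cong\mathbb Z_2^6 .$$

The dual is an F-theory vacuum over $\mathbb P^2$ with gauge group $\mathbb Z_2^6$. It has $h^{2,1}=8$ and 264 localized hypermultiplets, and $264+9=273$.

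## 6 Conclusions

We have constructed a Calabi–Yau dual for every model of smooth unitary and symplectic stacks on a smooth K3 with connected O7-plane that satisfies the integral tadpole condition. The group $\Gamma$ describes the Stückelberg mechanism in the brane model and the fibral homology in F-theory. Mordell–Weil groups and discrete gauge groups can therefore be computed in the K3 lattice, without finding a Weierstrass equation.

We have not treated branes lying on the O7-plane, singular Whitney branes, or K3 surfaces that must stay singular. The matter count assumes (G). The bound of eleven applies to these brane models, and not to all elliptic threefolds over $\mathbb P^2$. The construction of $Z_0$ makes sense in any dimension, and it would be interesting to extend the comparison to four-dimensional vacua with flux.

## References

1. S. Nagaoka, *Intersecting brane models and F-theory in six dimensions*, arXiv:1206.2991.
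2. R. Blumenhagen, V. Braun, B. Körs, D. Lüst, hep-th/0206038.
3. V. Kumar, D. Morrison, W. Taylor, arXiv:0911.3393.
4. A. Sen, *Orientifold limit of F-theory vacua*, hep-th/9702165.
5. A. Clingher, R. Donagi, M. Wijnholt, *The Sen limit*, arXiv:1212.4505.
6. A. Braun, A. Collinucci, R. Valandro, *The fate of U(1)'s at strong coupling in F-theory*, arXiv:1402.4054.
7. F. Cianci, D. Mayorga Peña, R. Valandro, *High U(1) charges in type IIB models and their F-theory lift*, arXiv:1811.11777.
8. T. Grimm, M. Kerstan, E. Palti, T. Weigand, arXiv:1107.3842.
9. M. Berasaluce-González, L. Ibáñez, P. Soler, A. Uranga, arXiv:1106.4169.
10. A. Collinucci, F. Denef, M. Esole, arXiv:0805.1573.
11. Y. Kawamata, Y. Namikawa, Invent. Math. 118 (1994) 395.
12. S. Felten, A. Petracci, *The logarithmic Bogomolov–Tian–Todorov theorem*, arXiv:2010.13656.
13. N.-H. Lee, *Calabi–Yau construction by smoothing normal crossing varieties*, Internat. J. Math. 21 (2010) 701.
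14. R. Friedman, Ann. of Math. 118 (1983) 75.
15. M. Artin, Invent. Math. 5 (1968) 277.
16. Z. Ran, *Deformations of maps*, Lecture Notes in Math. 1389 (1989) 246; see also J. Kollár, arXiv:1206.5721.
17. S. Katz, C. Vafa, hep-th/9606086; S. Katz, D. Morrison, J. Algebraic Geom. 1 (1992) 449.
18. P. Aspinwall, S. Katz, D. Morrison, hep-th/0002012.
19. C. Mayrhofer, E. Palti, O. Till, T. Weigand, arXiv:1410.7814; T. Schimannek, arXiv:2108.09311.
20. R. Wazir, *Arithmetic on elliptic threefolds*, math/0112259.
21. E. Looijenga, Ann. of Math. 114 (1981) 267.
22. V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980) 103; for the Kummer lattice, Math. USSR Izv. 9 (1975) 261.
23. B. Saint-Donat, Amer. J. Math. 96 (1974) 602.
24. J. Tremain, *Concrete constructions of real equiangular line sets*, arXiv:0811.2779.
25. A. Degtyarev, *Tritangents to smooth sextic curves*, arXiv:1909.05657.
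26. A. Grassi, T. Weigand, *Elliptic threefolds with high Mordell–Weil rank*, arXiv:2105.02863.
27. D. Burek, *An elliptic Calabi–Yau threefold of Mordell–Weil rank twelve*, arXiv:2610.01276.
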